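\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,framed}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\tor}[1]{|#1|_{\mathbb{T}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Distributed Regression by Broadcasting Modulo One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghadiri, Lee, Padmanabhan, Swartworth, Woodruff, and Ye (STOC 2024) proved that least squares regression with $d$ variables and $L$-bit entries, with the rows spread over $s$ servers, can be solved to relative error $\eps$ using $\Otil(sdL+d^2\eps^{-1}L)$ bits of communication. When the condition number is at most $\kappa$, the first term can be replaced by $sd\log\kappa$. We give a short proof of both statements.

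The main difficulty in the original proof is that the vector one would broadcast to estimate leverage scores can have too many digits. We show that its fractional part is enough. This leads to a three-step protocol, in which a row doubles its sampling probability whenever its inner product with the broadcast vector is far from an integer. The only result we import, beyond textbook facts, is the matrix Chernoff bound. Combined with Lewis weight sampling, the protocol also gives their $\ell_p$ theorem and extends it to $p>2$, a case they left open.
\end{abstract}

\section{Introduction}

When the rows of a regression problem are stored on many machines, the natural measure of cost is the number of bits the machines exchange. Counting real numbers instead can be misleading: the inverse of a $d\times d$ matrix of zeros and ones may have entries with $\Omega(d)$ digits. Vempala, Wang, and Woodruff~\cite{VWW20} studied regression under the bit measure and gave an upper bound of $\Otil(sd^2L)$ and a lower bound of $\widetilde\Omega(sd+d^2L)$. Ghadiri, Lee, Padmanabhan, Swartworth, Woodruff, and Ye~\cite{GLP+24} improved the upper bound to $\Otil(sdL+d^2L)$ for constant accuracy. They also proved a matching lower bound under a restriction on the number of rounds. This paper gives a simpler proof of their upper bound.

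\paragraph{Our setup.} We work in the same model as~\cite{GLP+24}.

\begin{definition}[Coordinator Model]
Each of $s$ servers has a two-way channel to a coordinator. The cost of a protocol is the total number of bits that cross these channels. Local computation and randomness are free.
\end{definition}

\subsection{Our Contributions}

Table~\ref{tab:results} lists the bounds we prove. They concern the following problem.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
Problem & \cite{GLP+24} & This paper\\
\midrule
$\ell_2$ regression & $sdL+d^2\eps^{-1}L$ & same\\
$\ell_2$ regression, $\kappa$ known & $sd\log\kappa+d^2\eps^{-1}L$ & same\\
$\ell_p$ embedding, $1\le p<2$ & $sdL+d^2\eps^{-4}L$ & $sdL+d^2\eps^{-2}L$\\
$\ell_p$ embedding, $p>2$ & first term $sd^2L$ (for $p<4$) & $sdL+d^{p/2+1}\eps^{-2}L$\\
\bottomrule
\end{tabular}
\caption{Bits of communication in the coordinator model, up to logarithmic factors.}
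\label{tab:results}
\end{table}

\begin{problem}[Row-Partitioned Regression]\label{prob:setup}
The $n$ rows $(a_j^\top,b_j)$ of a matrix $A\in\R^{n\times d}$ and a vector $b\in\R^n$ are partitioned among the servers. All entries are $L$-bit fixed-point numbers. Given $\eps\in(0,1]$, the coordinator must output $\widehat x$ with
\begin{equation}\label{eq:goal}
\|A\widehat x-b\|_2\le(1+\eps)\min_x\|Ax-b\|_2 .
\end{equation}
\end{problem}

\subsubsection{Least Squares Regression}

Our main result is a new proof of the first theorem of~\cite[Section 1.1.1]{GLP+24}. No assumption is made on the rank of $A$.

\begin{theorem}[Least Squares Regression~\cite{GLP+24}]\label{thm:main}
Problem~\ref{prob:setup} can be solved with probability at least $0.9$ using
\[
\Otil(sdL+d^2\eps^{-1}L)\ \text{bits of communication}.
\]
If a bound $\kappa\ge\|A\|_2\|A^\dagger\|_2$ is known, then $\Otil(sd\log\kappa+d^2\eps^{-1}L)$ bits suffice.
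\end{theorem}

Our protocols use $O(\log n)$ rounds and no shared randomness.

We know of two earlier routes to this bound, both in~\cite{GLP+24}. The first simulates recursive leverage score sampling through linear sketches. It needs perfect $\ell_p$ samplers, norm estimation sketches, and a separate procedure that finds and removes outlying rows. The second develops block leverage scores. It needs a sensitivity characterization of these scores, bounds on how they change under oblivious sketches, an iterative pruning of the servers, and a truncation argument for Hutchinson's estimator. The bound in terms of $\kappa$ uses a regularized variant of the first route. None of these ingredients appears in our proof, which is contained in Section~\ref{sec:ls}.

\subsubsection{$\ell_p$ Regression}

As an application, we recover the $\ell_p$ theorem of~\cite{GLP+24} with $\eps^{-2}$ in place of $\eps^{-4}$. We also answer their question~\cite[Section 1.2.1]{GLP+24} of whether the $sd^2L$ term can be improved for all $p$.

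\begin{theorem}[$\ell_p$ Subspace Embeddings]\label{thm:lp}
Fix $p\in[1,\infty)$ with $p\ne2$, and let $\eps,\delta\in(0,1/2]$. For inputs as in Problem~\ref{prob:setup}, there is a protocol after which, with probability at least $1-\delta$, the coordinator holds a matrix $\widetilde A$ of rescaled rows of $A$ with $\|\widetilde Ax\|_p=(1\pm\eps)\|Ax\|_p$ for all $x$. It uses
\[
\Otil\big((sdL+d^{\max(2,\,p/2+1)}\eps^{-2}L)\log\delta^{-1}\big)\ \text{bits of communication}.
\]
Applied to $[A\ b]$, it solves $\ell_p$ regression to relative error $O(\eps)$.
\end{theorem}

Theorem~\ref{thm:main} does not depend on this result. We do not revisit the other results of~\cite{GLP+24}, such as those on high accuracy, linear programming, and lower bounds.

\subsection{Technical Overview}

Regression is easy once every row knows an overestimate of its leverage score and these overestimates sum to $\Otil(d)$. The task is to compute them.

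\paragraph{Sending only the fractional part.}
Suppose the coordinator holds a matrix $Q$ that stands in for $A^\top A$. The standard way to tell row $a_j$ about $\sigma_j^2=a_j^\top Q^{-1}a_j$ is to broadcast $g\sim N(0,Q^{-1})$, since $a_j^\top g$ has variance $\sigma_j^2$ (cf.~\cite{SS11}). As~\cite[Section 2.1]{GLP+24} explains, $g$ may need $\Omega(d^2)$ bits when $Q$ is ill-conditioned, and their protocols are designed to avoid sending it.

However, a leverage score is at most $1$, so the row only needs $\min(1,\sigma_j)$. This is the typical distance from $a_j^\top g$ to the nearest integer. Since $a_j$ is an integer vector, that distance depends only on $g$ modulo $1$. So $O(L+\log(nd))$ bits per coordinate suffice, \emph{whatever $Q$ is}.

\paragraph{Doubling the weights.}
Each row keeps a sampling probability $w_j$, initially $1/n$, and doubles it when the distance above is at least $\sqrt{w_j}$. The matrix $Q$ is the unbiased estimate of $A^\top A$ from a fresh sample, plus a tiny ridge. We never need $Q$ to be a spectral approximation. For any weights, the expected total weight grows by at most $5d$ per round, and a weight far below its leverage score doubles with probability at least $1/2$. Hence $O(\log n)$ rounds suffice.

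\paragraph{Sources of the ideas.}
The doubling rule is modeled on Clarkson's reweighting algorithm for linear programming~\cite{Cla95}. Lemma~\ref{lem:total} adapts the leave-one-out argument of Cohen, Lee, Musco, Musco, Peng, and Sidford~\cite[Theorem 1]{CLM+15}. Lemma~\ref{lem:solve} is the standard analysis of sampled regression~\cite{DMM06,Sar06}, included for completeness.

Reducing Gaussian vectors modulo a lattice and then taking integer combinations appears in integer-forcing source coding~\cite{OE17}. Reading a quadratic form off a periodic function of a Gaussian projection underlies random Fourier features~\cite{RR07}. The closest precedents in our setting are the tests modulo random primes in~\cite{VWW20} and~\cite[Section 3.2]{GLP+24}, and the omission of already known leading bits in~\cite[Section 3.3]{GLP+24}. We have not seen reduction modulo one used to estimate leverage scores.

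\subsection{Notation and Preliminaries}

\paragraph{Conventions.}
After scaling, we assume that all entries are integers of absolute value at most $2^L$. We assume that $n\ge2$ is known to everyone, which costs $O(s\log n)$ bits. The notation $\Otil$ hides factors polylogarithmic in $s,n,d,L$, and $\log\kappa$ stands for $\max(1,\log_2\kappa)$. We write $\tor{y}$ for the distance from $y\in\R$ to the nearest integer.

\paragraph{Leverage scores.}
The leverage score of row $j$ is
\begin{equation}\label{eq:lev}
\tau_j(A)=a_j^\top(A^\top A)^\dagger a_j=\max\{(a_j^\top z)^2:\|Az\|_2\le1\}\in[0,1].
\end{equation}
The maximum is attained in the row space of $A$. Equivalently, $\tau_j(A)$ is the squared norm of row $j$ of a matrix whose columns form an orthonormal basis of the column span of $A$. We write $\tau_j$ when $A$ is clear.

\begin{fact}[Matrix Chernoff; {\cite[Theorem 1.1]{Tro12}}]\label{fact:chernoff}
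Let $X_1,\dots,X_m$ be independent random positive semidefinite matrices of dimension at most $d$, with $\|X_i\|_2\le1/K$ and $\sum_i\E X_i=I$. Then
\[
\Pr\Big[\lambda_{\min}\Big(\sum_iX_i\Big)\le\tfrac12\Big]\le d\,(2/e)^{K/2}\le d\,e^{-K/8}.
\]
\end{fact}

\section{Least Squares Regression in the Coordinator Model}\label{sec:ls}

This section proves Theorem~\ref{thm:main}. Its main step is the following guarantee for Algorithm~1, where $T=\lceil4\ln(100n^2)\rceil$ and $B=L+\lceil\log_2(2nd)\rceil$.

\begin{proposition}[Leverage Score Overestimates]\label{prop:lev}
Algorithm~1 uses $O((s+dT)\,dBT)=\Otil(sdL+d^2L)$ bits in expectation. Its output satisfies $\E\|w\|_1\le6dT$. With probability at least $0.99$, we have $w_j\ge\tau_j/100$ for all $j$.
\end{proposition}

\subsection{Our Algorithm}

Let $\lambda=(nd\,4^L)^{-d}$. Every nonzero eigenvalue of $A^\top A$ is at least $\lambda$. Indeed, each is at most $nd\,4^L$, and their product is a positive integer, being up to sign a coefficient of the characteristic polynomial. The size of $\lambda$ has no effect on the communication.

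\begin{framed}
\noindent\textbf{Algorithm 1: Leverage score overestimates by doubling.}

\smallskip
\noindent\textbf{Initialize.} The server holding row $j$ sets $w_j=1/n$.

\smallskip
\noindent\textbf{Repeat} $T$ times:
\begin{enumerate}
\item Each row $j$ joins a fresh sample $S$ independently with probability $w_j$. For each $j\in S$, its server sends $a_j$ and the integer $nw_j$ to the coordinator.
\item The coordinator forms
\[
Q=\lambda I+\sum_{j\in S}\frac{a_ja_j^\top}{w_j}
\]
and draws $g\sim N(0,Q^{-1})$. It sends every server $\widetilde g$, the coordinatewise fractional part of $g$ truncated to $B$ bits.
\item For each row $j$, its server doubles $w_j$ if $\tor{a_j^\top\widetilde g}\ge\sqrt{w_j}$.
\end{enumerate}
\noindent\textbf{Output.} The weights $w_j$, each held by the server of row $j$.
\end{framed}

Since $\tor{\cdot}\le1/2$, a weight is doubled only when it is at most $1/4$. So $w_j\in[1/n,1]$ throughout.

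\subsection{Analysis of One Round}

Fix the weights at the start of a round; all probabilities in this subsection are conditional on them. Let $D_j$ be the event that $w_j$ is doubled, and let $\sigma_j^2=a_j^\top Q^{-1}a_j$.

\begin{lemma}[The Fractional Part Suffices]\label{lem:frac}
For every nonzero row $a_j$,
\[
\Pr[D_j\mid S]\le\frac{4\sigma_j^2}{w_j}
\qquad\text{and}\qquad
\Pr[\overline{D_j}\mid S]\le3\sqrt{w_j}\Big(1+\frac1{\sqrt{2\pi}\,\sigma_j}\Big).
\]
\end{lemma}

\begin{proof}
Write $g=\widetilde g+k+e$ with $k\in\Z^d$ and $\|e\|_\infty\le2^{-B}$. Then $a_j^\top k$ is an integer and $|a_j^\top e|\le d\,2^{L-B}\le1/(2n)\le\sqrt{w_j}/2$. So $\tor{a_j^\top\widetilde g}$ is within $\sqrt{w_j}/2$ of $\tor{Z}$, where $Z=a_j^\top g\sim N(0,\sigma_j^2)$.

The event $D_j$ therefore implies $Z^2\ge w_j/4$, and Markov's inequality gives the first bound.

Its complement implies $\tor{Z}\le\frac32\sqrt{w_j}$. Let $f$ be the density of $Z$, and let $|y|\le1/2$. For each integer $m\neq0$, the value $f(y+m)$ is at most the integral of $f$ over the unit interval that starts at $y+m$ and extends toward $y$. These intervals do not overlap. So the density $\sum_mf(y+m)$ of $Z$ modulo $1$ is at most $1+f(0)=1+1/(\sqrt{2\pi}\,\sigma_j)$. Multiplying by the length $3\sqrt{w_j}$ gives the second bound.
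\end{proof}

A zero row is never doubled, so the first bound holds for it as well.

\begin{lemma}[The Total Weight Grows Slowly]\label{lem:total}
The expected increase of $\|w\|_1$ in one round is at most $5d$.
\end{lemma}

\begin{proof}
Let $Q_j$ be $Q$ with the term of row $j$ removed if it is present, and let $t_j=a_j^\top Q_j^{-1}a_j/w_j$. Then $t_j$ is independent of the event $j\in S$. Since $Q\succeq Q_j$, we always have $\sigma_j^2/w_j\le t_j$. When $j\in S$, the Sherman--Morrison formula gives $\sigma_j^2/w_j=t_j/(1+t_j)$. By Lemma~\ref{lem:frac} and the inequality $\min(1,4t)\le5t/(1+t)$,
\[
w_j\Pr[D_j]\le5w_j\,\E\Big[\frac{t_j}{1+t_j}\Big]
=5\,\E\Big[\mathbf 1_{j\in S}\frac{t_j}{1+t_j}\Big]
=5\,\E\Big[\mathbf 1_{j\in S}\frac{a_j^\top Q^{-1}a_j}{w_j}\Big].
\]
Summing over $j$, the expected increase is at most $5\,\E\Tr\big(Q^{-1}(Q-\lambda I)\big)\le5d$.
\end{proof}

\begin{lemma}[Small Weights Double]\label{lem:double}
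If $w_j\le\tau_j/100$, then $\Pr[D_j]\ge1/2$.
\end{lemma}

\begin{proof}
Let $z=(A^\top A)^\dagger a_j$, so that $a_j^\top z=\|Az\|_2^2=\tau_j$. As $z$ lies in the row space of $A$, we have $\lambda\|z\|_2^2\le\|Az\|_2^2$. Since $\E Q=\lambda I+A^\top A$, it follows that $\E[z^\top Qz]\le2\tau_j$.

By Cauchy--Schwarz, $\tau_j^2=(a_j^\top z)^2\le\sigma_j^2\cdot z^\top Qz$. Hence $\E[\sigma_j^{-2}]\le2/\tau_j$, and so $\E[\sigma_j^{-1}]\le\sqrt{2/\tau_j}$. Lemma~\ref{lem:frac} and $\tau_j\le1$ now give
\[
\Pr[\overline{D_j}]\le3\sqrt{w_j}\Big(1+\frac1{\sqrt{\pi\tau_j}}\Big)\le5\sqrt{w_j/\tau_j}\le\frac12.\qedhere
\]
\end{proof}

\subsection{Correctness and Communication Complexity}

\begin{proof}[Proof of Proposition~\ref{prop:lev}]
\textbf{Correctness.} Let $\phi_j=1/w_j$ while $w_j\le\tau_j/100$, and $\phi_j=0$ otherwise. Initially $\phi_j\le n$. By Lemma~\ref{lem:double}, each round multiplies $\E\phi_j$ by at most $3/4$. A nonzero $\phi_j$ is at least $1$, so at the end
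\[
\Pr[w_j\le\tau_j/100]\le n(3/4)^T\le\frac1{100n}.
\]
A union bound over the rows gives the claim.

\textbf{Communication.} By Lemma~\ref{lem:total}, $\E\|w\|_1\le1+5dT\le6dT$ at all times. So in each round the servers send at most $6dT$ rows in expectation, at $O(dB)$ bits each, and $O(s)$ bits to end their messages. The coordinator sends $sdB$ bits.
\end{proof}

\subsection{Proof of Main Result on Least Squares Regression}

Let $K=\lceil\max(8\ln(100d),\,400/\eps)\rceil$.

\begin{lemma}[Sample and Solve]\label{lem:solve}
Keep each row $j$ independently with probability $q_j>0$, where $q_j\ge\min(1,K\tau_j)$. Put $\xi_j=1/q_j$ if row $j$ is kept and $\xi_j=0$ otherwise. With probability at least $0.98$, every minimizer $\widehat x$ of $\sum_j\xi_j(a_j^\top x-b_j)^2$ satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Let the columns of $U$ be an orthonormal basis of the column span of $A$. Its rows $u_j$ satisfy $\|u_j\|_2^2=\tau_j$. Let $r=b-UU^\top b$ be the optimal residual, and write $A\widehat x-b=Uy-r$. As $U^\top r=0$, we have $\|A\widehat x-b\|_2^2=\|r\|_2^2+\|y\|_2^2$. The normal equations of the sampled problem are $Hy=h$, where
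\[
H=\sum_j\xi_ju_ju_j^\top,\qquad h=\sum_j\xi_jr_ju_j .
\]

We have $\E H=I$. A term of $H$ with $q_j<1$ has norm at most $1/K$. A term with $q_j=1$ is deterministic, and we split it into $K$ equal terms of norm at most $1/K$. By Fact~\ref{fact:chernoff}, $H\succeq I/2$ with probability at least $0.99$.

Next, $\E h=U^\top r=0$, so independence gives
\[
\E\|h\|_2^2=\sum_j(q_j^{-1}-1)\,\tau_jr_j^2\le\|r\|_2^2/K .
\]
By Markov's inequality, $\|h\|_2^2\le\eps\|r\|_2^2/4$ with probability at least $0.99$. When both events hold, $\|y\|_2^2\le4\|h\|_2^2\le\eps\|r\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{General inputs.} Run Algorithm~1. Then each server sends each of its rows, as the triple $(a_j,b_j,nw_j)$, independently with probability
\[
q_j=\min(1,\,500Kw_j).
\]
The coordinator solves the sampled problem. By Proposition~\ref{prop:lev} and Lemma~\ref{lem:solve}, its output satisfies \eqref{eq:goal} with probability at least $0.97$. The sampling step sends $O(KdT)$ rows in expectation, so it costs $\Otil(s+d^2\eps^{-1}L)$ bits. The expected total is $\Otil(sdL+d^2\eps^{-1}L)$. Halting at $20$ times this bound makes it a worst-case bound and adds at most $0.05$ to the failure probability.

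\textbf{Known condition number.} We may assume $\log\kappa\le L$, since otherwise the first bound suffices, and also $A\ne0$. We change only one thing: Algorithm~1 is run on a rounded copy of $A$.

By exchanging exponents, at a cost of $\Otil(s)$ bits, everyone learns the power of two $M$ with $M\le\max_{j,k}|A_{jk}|<2M$. Let $\Delta=M/(\kappa nd)$, and let $A'$ be $A/\Delta$ with each entry rounded to the nearest integer. The entries of $A'$ have $O(\log(2\kappa nd))$ bits. So running Algorithm~1 on $A'$ costs $\Otil(sd\log\kappa+d^2L)$ bits in expectation, and with probability at least $0.99$ it gives $\tau_j(A')\le100w_j$ for all $j$.

Fix $j$, and let $z$ attain the maximum in \eqref{eq:lev} within the row space of $A$. Then $\|z\|_2\le\|A^\dagger\|_2\le\kappa/M$. Put $z'=\Delta z$. Every coordinate of $Az-A'z'$ has absolute value at most $\Delta\sqrt d\,\|z\|_2\le1/n$. Hence $\|A'z'\|_2\le2$, and \eqref{eq:lev} applied to $A'$ gives
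\[
\sqrt{\tau_j(A)}=|(Az)_j|\le|(A'z')_j|+\frac1n\le2\sqrt{\tau_j(A')}+\frac1n\le21\sqrt{w_j}.
\]
Thus $\tau_j(A)\le500w_j$. The sampling step, applied to the original rows $(a_j,b_j)$, and the halting rule now work exactly as before.
\end{proof}

\section{$\ell_p$ Regression in the Coordinator Model}

We prove Theorem~\ref{thm:lp} by calling Algorithm~1 on rescaled copies of $A$. Zero rows are discarded first, and constants may depend on $p$. For a positive vector $v\in\R^n$, write
\[
\tau_j[v]=\tau_j\big(\diag(v)^{1/2-1/p}A\big).
\]
The \emph{Lewis weights} of $A$ are the vector $\ell\in(0,1]^n$ with $\ell_j=\tau_j[\ell]$ for all $j$; see~\cite{CP15} for their existence. They sum to at most $d$. A vector $v$ is a vector of \emph{one-sided Lewis weights} if $v_j\ge\tau_j[v]$ for all $j$. We use the following sampling theorem, which does not concern communication.

\begin{fact}[Lewis Weight Sampling~\cite{WY23,WY24}]\label{fact:lewis}
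Let $p\ge1$ with $p\ne2$. Let $v$ be one-sided Lewis weights, let $N\ge\max(2,d,\|v\|_1)$, and let
\[
\alpha=C_p\,\eps^{-2}N^{\max(0,\,p/2-1)}\big(\log^2N\log n+\log\delta^{-1}\big)
\]
for a sufficiently large constant $C_p$. Keep row $j$ independently with probability $q_j=\min(1,\alpha v_j)$, and scale it by $q_j^{-1/p}$. For $p<2$, larger probabilities $q_j$ are also allowed. With probability at least $1-\delta$, the resulting matrix satisfies $\|\widetilde Ax\|_p=(1\pm\eps)\|Ax\|_p$ for all $x$.
\end{fact}

For $p<2$ this is~\cite[Theorem 3.2]{WY24} with $b=0$, $x^*=0$, and $\eta=\gamma=1$. For $p>2$ it is~\cite[Theorem 1.3]{WY23}, applied to $A$ padded with zero columns to width $\lceil N\rceil$.

\subsection{Lewis Weights from Leverage Score Overestimates}

The case $p<2$ of the next lemma is a one-sided form of the contraction argument of Cohen and Peng~\cite{CP15}.

\begin{lemma}\label{lem:lewis}
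Start from $v_j=1/n$. Repeat $R=\lceil\log_2n\rceil$ times: take any $u$ with $u_j\ge\tau_j[v]$ for all $j$, and replace each $v_j$ by $\min(1,v_j+u_j)$. If $1\le p<2$, the final vector satisfies $v\ge\ell/2$. If $p>2$, it is a vector of one-sided Lewis weights.
\end{lemma}

\begin{proof}
Leverage scores depend only on the column span, so we may assume that $A$ has full column rank. With $F(v)=\sum_kv_k^{1-2/p}a_ka_k^\top$, we have $\tau_j[v]=v_j^{1-2/p}a_j^\top F(v)^{-1}a_j$.

\textbf{Case $p<2$.} Suppose $v\ge\ell/\beta$ with $\beta\ge1$. Then $F(v)\preceq\beta^{2/p-1}F(\ell)$. Since $a_j^\top F(\ell)^{-1}a_j=\ell_j^{2/p}$, we get $u_j\ge(\beta v_j)^{1-2/p}\ell_j^{2/p}$. Therefore
\[
v_j+u_j\ge v_j^{1-p/2}u_j^{p/2}\ge\beta^{p/2-1}\ell_j\ge\ell_j/\sqrt\beta .
\]
The cap at $1$ preserves this bound, as $\ell_j\le1$. Initially $\beta=n$ is valid, so at the end $\beta=n^{2^{-R}}\le2$ is valid.

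\textbf{Case $p>2$.} The ratio $\tau_j[v]/v_j=v_j^{-2/p}a_j^\top F(v)^{-1}a_j$ cannot increase as $v$ increases. If it exceeds $1$ at the end, then $u_j>v_j$ in every iteration. So $v_j$ at least doubled each time until it reached the cap, and $v_j=1$ at the end. This contradicts $\tau_j[v]\le1$.
\end{proof}

\subsection{Proof of Main Result on $\ell_p$ Regression}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
\textbf{One iteration.} For $v\in[1/n,1]^n$, the numbers $\sqrt n\,v_j^{1/2-1/p}$ lie in $[1,n]$. Round each up to an integer, which changes it by a factor of at most $2$, and multiply row $j$ of $A$ by the result. This gives an integer matrix $A'$ with $O(L+\log n)$-bit entries. By \eqref{eq:lev}, $\tau_j[v]\le4\tau_j(A')$.

Run Algorithm~1 on $A'$ independently $m=O(\log(R/\delta))$ times, with $m$ odd. Abandon a run, and treat its output as zero, if its communication or its total weight exceeds $20$ times the bound in Proposition~\ref{prop:lev}. Checking the total weight costs $O(s\log n)$ bits. Each run outputs $w$ with $w_j\ge\tau_j(A')/100$ for all $j$ with probability at least $0.89$.

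Let $u_j$ be $400$ times the median of the $m$ values of $w_j$. By Hoeffding's inequality, most runs succeed with probability at least $1-\delta/(3R)$, and then $u_j\ge\tau_j[v]$ for all $j$. The median of nonnegative numbers is at most twice their mean, so $\|u\|_1=O(d\log n)$ always.

\textbf{The whole protocol.} The $R$ iterations of Lemma~\ref{lem:lewis} cost $\Otil((sdL+d^2L)\log\delta^{-1})$ bits and fail with probability at most $\delta/3$. They end with $\|v\|_1\le N$ for a known $N=O(d\log^2n)$, which we take to be at least $\max(2,d)$. Each $v_j$ is a multiple of $1/n$, so it can be sent along with its row.

Now apply Fact~\ref{fact:lewis} with failure probability $\delta/3$. For $p>2$ use $q_j=\min(1,\alpha v_j)$. For $p<2$ use $q_j=\min(1,2\alpha v_j)\ge\min(1,\alpha\ell_j)$. By the scalar Chernoff bound, $O(\alpha N)$ rows are sent except with probability $\delta/3$, and we halt otherwise. These rows cost $\Otil(d^{\max(2,\,p/2+1)}\eps^{-2}L\log\delta^{-1})$ bits.
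\end{proof}

\section{Conclusion and Future Directions}

Lemma~\ref{lem:frac} uses nothing about $Q$ except that it is positive definite. This suggests two questions.

\paragraph{Other condition number terms.}
The bounds of~\cite{GLP+24} for high-accuracy regression and linear programming contain $\log\kappa$. Proposition~\ref{prop:lev} removes it from the computation of leverage score overestimates. Can reduction modulo one also remove it from the iterative solver?

\paragraph{Rounds.}
Algorithm~1 takes $O(\log n)$ rounds. How few rounds suffice for $\Otil(sdL+d^2L)$ communication?

\end{document}
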